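\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Sharp metric profiles of wreath products}
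\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the sofic and hyperlinear profiles, in the sense of Arzhantseva and Cherix, of a restricted wreath product $G\wr H$ of finitely generated groups. If $G$ is non-abelian and $H$ is infinite, with growth function $\beta_H$, these profiles are at least $\exp(\min\{\beta_H(n),n^3\})$ and $\exp(\min\{\beta_H(n),n^4\})$, respectively. We prove general upper bounds with the same exponents. This determines both profiles when $G$ is finite non-abelian and $H$ has at most exponential sofic profile, for instance when $H$ is linear. For abelian $G$ we obtain a polynomial bound, which shows that the sofic profile of a group need not dominate its growth.
\end{abstract}
\maketitle

\section{Introduction}

A proof that some construction preserves soficity leaves open how much the construction costs. The metric profiles of Arzhantseva and Cherix~\cite{AC} measure this cost. The sofic profile $\D^{sof}_\Gamma(n)$ is the least degree of a symmetric group in which the ball of radius $n$ of $\Gamma$ can be modelled with accuracy $1/n$. The hyperlinear profile $\D^{hyp}_\Gamma(n)$ is its analogue for unitary groups.

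This paper is about restricted wreath products. Hayes and Sale~\cite{HS} proved that $G\wr H$ is sofic, hyperlinear or linear sofic whenever $G$ is so and $H$ is sofic; see also~\cite{HR} for residually finite $H$. The quantitative form of their theorem, given in \cite[Section 5.4]{AC}, is
\begin{equation}\label{eq:old}
\D^{sof}_{G\wr H}(n)\le \D^{sof}_H(k)\cdot \D^{sof}_G(k)^{\D^{sof}_H(k)},\qquad k=48\,n\,\beta_H(n)^2,
\end{equation}
where $\beta_H$ is the growth function of $H$, together with hyperlinear and linear sofic variants. If $H$ has exponential growth, the right-hand side is at least doubly exponential for every non-trivial $G$. For exact approximations by finite groups such a size cannot be avoided: Bradford~\cite{Br} showed that the LEF growth of $G\wr H$ is at least $\exp(\beta_H(n))$ when $G$ is finite, non-trivial and centreless.

We show that metric approximations are much cheaper, and we find their cost. The exponent in~\eqref{eq:old} can be replaced by one that is at most cubic, for all $G$ and $H$ (Theorem~\ref{thm:upper}):
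\[
\D^{sof}_{G\wr H}(n)\le Cn^4\,\D^{sof}_H(30n^3)\cdot \D^{sof}_G(10n^2)^{\min\{2\beta_H(4n),\,30n^3\}}.
\]
In the hyperlinear case the cube becomes a fourth power. Conversely, for \emph{every} non-abelian $G$ and \emph{every} infinite $H$ we prove (Theorem~\ref{thm:lower}):
\[
\D^{sof}_{G\wr H}(n)\succcurlyeq\exp\bigl(\min\{\beta_H(n),n^3\}\bigr),\qquad
\D^{hyp}_{G\wr H}(n)\succcurlyeq\exp\bigl(\min\{\beta_H(n),n^4\}\bigr).
\]
Both inequalities are equivalences if $G$ is finite and the sofic profile of $H$ is at most exponential (Theorem~\ref{thm:exact}). Thus $\Sym(3)\wr\Z^3$ and $\Sym(3)\wr F_2$ have the same sofic profile $\exp(n^3)$. For abelian $G$ the exponential factor disappears (Theorem~\ref{thm:abelian}). This answers two questions of \cite[Section 6]{AC} on the relation between growth and sofic profile.

The closest earlier lower bounds concern a fixed finite subset of a group and an accuracy tending to zero. Following a scheme of Slofstra~\cite{Sl}, Douglas and Mghirbi \cite[Section 2]{DM} bound the dimension $d$ of a model by counting pairwise almost commuting copies of $\Sym(3)$; compare the overlapping qubits of~\cite{CRSV}. They point out that their criterion never gives $\log d$ beyond the order $1/\varepsilon$, where $\varepsilon$ is the Hamming error or the squared Hilbert--Schmidt error. At our accuracy this means $\exp(n)$ and $\exp(n^2)$. We reach the order $n^2/\varepsilon$ by using relations between elements that involve about $n$ lamps each (Theorem~\ref{thm:dim}).

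Our upper bound modifies the Hayes--Sale construction by letting many lamps share one coordinate, chosen at random. Random hashing of lamps is also used in~\cite{DM}, for a particular permutational wreath product. Our lower bound views an approximation as a memory that is written by multiplication and read by conjugation. The idea of reading many positions at once comes from the work of Ben-Aroya, Regev and de Wolf on quantum random access codes~\cite{BRW}, and our repeated reflections are modelled on the chessboard estimates of statistical mechanics~\cite{FILS}. The main difficulty is geometric. The lamps of a short element lie along a short path, so they cannot be chosen independently. We deal with this by performing the reflections one scale at a time.

\section{Metric profiles and wreath products}

All groups to be approximated are finitely generated and come with a finite symmetric generating set. We write $B_\Gamma(n)$ for the ball of radius $n$ in $\Gamma$ and $\beta_\Gamma(n)$ for its cardinality. We write $f_1\preccurlyeq f_2$ if $f_1(n)\le Cf_2(Cn)$ for some $C$ and all $n$, and $\simeq$ for the associated equivalence.

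On $d\times d$ complex matrices, $\tr$ is the normalized trace and $\|X\|_2^2=\tr(X^*X)$. We use three families of groups. Each carries a bi-invariant distance $\mathsf d$, a bi-invariant pseudodistance $\overline{\mathsf d}\le\mathsf d$, and a threshold $\eta$.
\begin{itemize}
\item[$sof$:] The groups $\Sym(d)$, with $\mathsf d=\overline{\mathsf d}$ the normalized Hamming distance and $\eta=1$.
\item[$\overline{hyp}$:] The groups $U(d)$, with $\mathsf d(X,Y)=\|X-Y\|_2$, $\overline{\mathsf d}(X,Y)=\min_{|z|=1}\|X-zY\|_2$ and $\eta=\sqrt2$.
\item[$\overline{lin}$:] The groups $GL(d,\mathbb K)$ over a fixed field, with $\mathsf d(X,Y)=\frac1d\rank(X-Y)$, $\overline{\mathsf d}(X,Y)=\min_z\frac1d\rank(X-zY)$ and $\eta=1/8$. Here $z\ne0$ ranges over the algebraic closure of $\mathbb K$.
\end{itemize}

\begin{definition}[Approximation and profile \cite{AC}]
An \emph{$n$-approximation of dimension $d$} of $\Gamma$ is a map $\pi$ from $\Gamma$ to the $d$-th group of the family such that
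\begin{enumerate}
\item $\mathsf d(\pi(g)\pi(h),\pi(gh))<1/n$ whenever $g,h,gh\in B_\Gamma(n)$;
\item $\overline{\mathsf d}(\pi(g),\pi(h))>\eta-1/n$ whenever $g,h\in B_\Gamma(n)$ are distinct.
\end{enumerate}
The least such $d$, or $+\infty$ if there is none, is denoted by $\D^{sof}_\Gamma(n)$, $\D^{\overline{hyp}}_\Gamma(n)$ or $\D^{\overline{lin}}_\Gamma(n)$. These are the \emph{sofic}, \emph{projective hyperlinear} and \emph{projective linear sofic} profiles. The \emph{hyperlinear} profile $\D^{hyp}_\Gamma\le\D^{\overline{hyp}}_\Gamma$ is obtained by using unitary groups and the distance $\mathsf d$ in both conditions.
\end{definition}

An element of $G\wr H=\bigoplus_HG\rtimes H$ is a pair $(f,h)$, where $f\colon H\to G$ is finitely supported. The product is $(f,h)(f',h')=(f\cdot{}^hf',hh')$ with ${}^hf'(x)=f'(h^{-1}x)$. We generate $G\wr H$ by the generators of $H$ and the generators of the copy of $G$ at $e_H$. If $(f,h)\in B_{G\wr H}(n)$, then
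\[
h\in B_H(n),\qquad \supp f\subseteq B_H(n),\qquad |\supp f|\le n,\qquad f(H)\subseteq B_G(n).
\]
Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $G$, $H$ and their generating sets.

We need the following facts about growth.
\begin{itemize}
\item[(G1)] If $H$ is not virtually nilpotent, then $\beta_H(r)/r^k\to\infty$ for every $k$ \cite{Gr,DW}.
\item[(G2)] If $H$ is virtually nilpotent, then $cr^k\le\beta_H(r)\le Cr^k$ for some integer $k$ and all $r\ge1$ \cite{Ba}. Moreover, $B_H(n)$ injects into a finite quotient of polynomial size \cite[Theorem 1.3]{BM}. Hence $\D_H^{sof}$ is polynomially bounded.
\end{itemize}
We also use two forms of the Chernoff--Hoeffding inequality~\cite{Ho}.
\begin{itemize}
\item[(P1)] If $\xi_1,\dots,\xi_t\in[0,1]$ are independent with means at most $p$, then their average is at least $2p$ with probability at most $e^{-tp/3}$.
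\item[(P2)] Let $\mu$ be the empirical distribution of $M$ independent random points, not necessarily identically distributed, in a set of size $N$. Then the total variation distance from $\mu$ to $\E\mu$ exceeds $2\sqrt{N/M}$ with probability at most $e^{-7N}$.
\end{itemize}
For (P2), each of the $2^N$ subsets has an excess of mass above $2\sqrt{N/M}$ with probability at most $e^{-8N}$.

\section{Approximations via colourings}

\subsection{Colourings of a sofic approximation}

Given $\sigma\colon H\to\Sym(Y)$ and a colouring $\chi\colon Y\to\{1,\dots,m\}$, every $y\in Y$ defines a colouring of $H$ by
\[
\chi_y(x)=\chi(\sigma(x^{-1})y).
\]

\begin{lemma}\label{lem:colour}
Let $M\ge4n$ be an integer with $\D^{sof}_H(M)<\infty$, and let $m=\min\{2\beta_H(4n),M\}$. There exist a set $Y$ with $|Y|\le CnM\,\D_H^{sof}(M)$, an $M$-approximation $\sigma\colon H\to\Sym(Y)$ and a colouring $\chi\colon Y\to\{1,\dots,m\}$ with the following property. For any distinct $x,x'\in B_H(2n)$, the proportion of $y\in Y$ with $\chi_y(x)=\chi_y(x')$ is at most $3/M$.
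\end{lemma}

\begin{proof}
Start with an $M$-approximation $\sigma$ on a set of size $\D^{sof}_H(M)$.

Suppose that $m=2\beta_H(4n)$. Join $y$ to $\sigma(z)y$ whenever $z\in B_H(4n)\setminus\{e\}$ and $\sigma(z)y\ne y$. All degrees in this graph are less than $m$, so it has a proper colouring $\chi$ with $m$ colours. Outside a proportion $2/M$ of the points $y$ we have
\[
\sigma(x'^{-1})y=\sigma(x'^{-1}x)\sigma(x^{-1})y\qquad\text{and}\qquad\sigma(x'^{-1})y\ne\sigma(x^{-1})y,
\]
and then $\chi_y(x)\ne\chi_y(x')$.

Suppose that $m=M$. Let $Y$ be the disjoint union of $t$ copies of the initial set, with $\sigma$ acting on each copy. Colour the points of $Y$ uniformly and independently. Let $\xi_i$ be the proportion of points $y$ in the $i$-th copy for which $\sigma(x^{-1})y$ and $\sigma(x'^{-1})y$ are distinct and have the same colour. The $\xi_i$ are independent, with means at most $1/M$. There are at most $e^{Cn}$ pairs $x,x'$. By (P1), for a suitable $t$ of order $nM$, some colouring makes the average of the $\xi_i$ less than $2/M$ for all pairs. The points with $\sigma(x^{-1})y=\sigma(x'^{-1})y$ contribute at most $1/M$ more.
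\end{proof}

\subsection{Arbitrary lamp groups}

We regard permutations as permutation matrices. In each of our three families,
\begin{equation}\label{eq:tensor}
\mathsf d\Bigl(\bigotimes_iX_i,\bigotimes_iX_i'\Bigr)\le\sum_i\mathsf d(X_i,X_i'),\qquad
\overline{\mathsf d}(X\otimes X',1)\ge\overline{\mathsf d}(X,1).
\end{equation}
The first inequality follows by changing one factor at a time. For permutations and unitaries the second one follows from $|\tr(X\otimes X')|\le|\tr X|$. For the rank, put $X'$ in triangular form over the algebraic closure. Then $X\otimes X'-z$ is block triangular, with diagonal blocks $X'_{ii}X-z$, and its rank is at least the sum of their ranks.

\begin{theorem}\label{thm:upper}
Let $G$ and $H$ be finitely generated groups. For every $n\ge1$,
\begin{align*}
\D^{sof}_{G\wr H}(n)&\le Cn^4\,\D^{sof}_H(30n^3)\cdot\D^{sof}_G(10n^2)^{\min\{2\beta_H(4n),\,30n^3\}},\\
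\D^{\overline{lin}}_{G\wr H}(n)&\le Cn^4\,\D^{sof}_H(30n^3)\cdot\D^{\overline{lin}}_G(10n^2)^{\min\{2\beta_H(4n),\,30n^3\}},\\
\D^{\overline{hyp}}_{G\wr H}(n)&\le Cn^5\,\D^{sof}_H(30n^4)\cdot\D^{\overline{hyp}}_G(10n^2)^{\min\{2\beta_H(4n),\,30n^4\}}.
\end{align*}
\end{theorem}

\begin{proof}
We may assume that the right-hand side is finite. Put $M=30n^3$ in the first two cases and $M=30n^4$ in the third. Take $Y,\sigma,\chi,m$ from Lemma~\ref{lem:colour}. Let $\theta$ be a $10n^2$-approximation of $G$ of least dimension, acting on a space $V$. Since $\mathsf d(\theta(e),1)<1/(10n^2)$, we may redefine $\theta(e)=1$, at the price of replacing the errors in both conditions by $1/(5n^2)$.

Define an operator $\Theta_y(f)$ on $V^{\otimes m}$ as follows. If $\chi_y$ is injective on $\supp f$, it acts by $\theta(f(x))$ on the factor numbered $\chi_y(x)$ for each $x\in\supp f$, and trivially on the other factors. Otherwise $\Theta_y(f)=1$. Let $\pi(f,h)$ be the operator on $\bigoplus_{y\in Y}V^{\otimes m}$ that maps the summand $y$ to the summand $\sigma(h)y$ by $\Theta_{\sigma(h)y}(f)$. It belongs to the required family and has the required dimension.

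We check condition (1). Let $(f,h),(f',h')\in B_{G\wr H}(n)$. For $y\in Y$ put $y'=\sigma(h')y$ and $y''=\sigma(h)y'$. Call $y$ good if
\begin{equation}\label{eq:equiv}
y''=\sigma(hh')y,\qquad \sigma((hx)^{-1})y''=\sigma(x^{-1})y'\quad\text{for all }x\in\supp f',
\end{equation}
and $\chi_{y''}$ is injective on $\supp f\cup h\supp f'$. The last set has at most $2n$ elements and lies in $B_H(2n)$. So the proportion of points that are not good is at most
\[
\frac{n+1}{M}+\binom{2n}{2}\frac3M\le\frac{6n^2}{M}.
\]
For good $y$, the operators $\pi(f,h)\pi(f',h')$ and $\pi(f\cdot{}^hf',hh')$ map the summand $y$ to the summand $y''$, by $\Theta_{y''}(f)\Theta_{y''}({}^hf')$ and $\Theta_{y''}(f\cdot{}^hf')$ respectively. These tensor products differ in at most $n$ factors. By~\eqref{eq:tensor} they are at distance at most $1/(5n)$. Averaging over $y$, the Hamming or rank error is at most $6n^2/M+1/(5n)<1/n$. The squared Hilbert--Schmidt error is at most $24n^2/M+1/(25n^2)<1/n^2$.

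We check condition (2). Let $(f,h)\ne(f',h')$ lie in $B_{G\wr H}(n)$, and put $W=\pi(f,h)^{-1}\pi(f',h')$. If $h\ne h'$, then $W$ permutes the summands and preserves a proportion less than $1/M$ of them. In the sofic and hyperlinear cases this gives $|\tr W|<1/M$, which suffices. In the linear case, the components of an eigenvector of $W$ along a cycle of summands are determined by any one of them. Hence $\overline{\mathsf d}(W,1)\ge\frac12(1-1/M)>1/8$.

If $h=h'$, then $W$ is block diagonal. Outside a proportion $6n^2/M\le1/(5n)$ of the points $y$, the colouring $\chi_{\sigma(h)y}$ is injective on $\supp f\cup\supp f'$. The corresponding block then has a tensor factor $\theta(g)^{-1}\theta(g')$ with distinct $g,g'\in B_G(n)$. By~\eqref{eq:tensor},
\[
\overline{\mathsf d}(W,1)\ge\Bigl(1-\frac1{5n}\Bigr)\Bigl(\eta-\frac1{5n^2}\Bigr)>\eta-\frac1n.\qedhere
\]
\end{proof}

\subsection{Abelian lamp groups}

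When $G$ is abelian, all lamps can share a single coordinate.

\begin{theorem}\label{thm:abelian}
Let $G$ be a finitely generated abelian group. There exists $k=k(G)$ such that, for every finitely generated group $H$,
\[
\D^{sof}_{G\wr H}(n)\le Cn^k\,\D^{sof}_H(20n^2).
\]
One can take $k=3$ if $G$ is torsion-free or $G=\Z/2\Z$.
\end{theorem}

\begin{proof}
Write $G=\Z^r\oplus G_0$, where $G_0$ is finite of exponent $e_0$. Choose a prime $p\le Cn$ that exceeds $10n$ and the absolute values of the $\Z^r$-coordinates of all elements of $B_G(2n)$. Put
\[
V=\Z/p\Z\oplus(\Z/e_0\Z)^{\lceil\log_2(10n)\rceil},
\]
omitting the first summand if $r=0$. The size of $V$ is polynomial in $n$, and at most linear in the two special cases. If $\varphi\colon G\to V$ is a uniformly random homomorphism and $0\ne g\in B_G(2n)$, then $\varphi(g)$ is uniform on a subgroup of order at least $10n$.

Let $\sigma$ act on the disjoint union $Y$ of $t$ copies of a smallest $20n^2$-approximation of $H$. Choose independent uniform homomorphisms $\varphi_y\colon G\to V$ for $y\in Y$. Define permutations of $Y\times V$ by
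\[
\pi(f,h)(y,v)=\bigl(\sigma(h)y,\ v+\Sigma_{\sigma(h)y}(f)\bigr),\qquad
\Sigma_y(f)=\sum_{x\in H}\varphi_{\sigma(x^{-1})y}(f(x)).
\]
Multiplicativity holds over every $y$ satisfying~\eqref{eq:equiv}, so its error is at most $(n+1)/(20n^2)<1/n$. Elements with different $H$-coordinates are separated by $\sigma$.

It remains to separate distinct $(f,h),(f',h)\in B_{G\wr H}(n)$. Fix $x_0\in\supp(f-f')$. Outside a proportion $1/(10n)$ of the points $y$, the point $\sigma(x_0^{-1})y$ differs from $\sigma(x^{-1})y$ for all other $x$ in this support. For such $y$, the probability that $\Sigma_y(f-f')=0$ is at most $1/(10n)$. Thus in each copy the expected proportion of $y$ with $\Sigma_y(f-f')=0$ is at most $1/(5n)$. There are at most $e^{Cn}$ pairs to separate. By (P1), a suitable $t$ of order $n^2$ and a suitable choice of the $\varphi_y$ work for all of them.
\end{proof}

\section{Lower bounds for non-abelian lamp groups}

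Throughout this section $H$ is infinite, and $a,b\in G$ are fixed elements with $ab\ne ba$. All random objects take finitely many values. We use the constants
\[
K=2^6,\qquad q=2^{12},\qquad \Lambda=2^{18},\qquad Q=2^{116}.
\]

\subsection{Writers and readers}

Let $I$ be a finite set and let $\Omega=\{1,\dots,K\}^I$ carry the uniform measure. Let $\mathcal H$ be the Hilbert space of functions $\Omega\to M_d(\mathbb C)$, with $\langle v,v'\rangle=\E_u\tr(v'(u)^*v(u))$. For $J\subseteq I$, let $E_J$ be the operator of averaging over the coordinates in $J$.

\begin{definition}[Writer]
A \emph{$J$-writer} is an operator on $\mathcal H$ of the form
\[
(Pv)(u')=\E\bigl[\,Uv(u)U^*\mid u'\,\bigr],
\]
where $(u,u',U)\in\Omega\times\Omega\times U(d)$ is a random triple in which $u$ is uniform and $u'$ is obtained from $u$ by resampling the coordinates in $J$ uniformly and independently. The unitary $U$ may depend on $(u,u')$ and on further randomness.
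\end{definition}

Writers are contractions. The adjoint of a $J$-writer is the $J$-writer given by $(u',u,U^*)$. The product of a $J$-writer and a $J'$-writer is a $(J\cup J')$-writer: one performs the two resamplings in succession and multiplies the unitaries.

\begin{definition}[Reader]
A \emph{reader} is a finite family $v=(v_\alpha)$ of elements of $\mathcal H$ such that, for every $u\in\Omega$,
\[
\sum_\alpha v_\alpha(u)^*v_\alpha(u)\le1\qquad\text{and}\qquad\sum_\alpha v_\alpha(u)v_\alpha(u)^*\le1.
\]
We put $\|v\|^2=\sum_\alpha\|v_\alpha\|^2\le1$ and $\|E_Jv\|^2=\sum_\alpha\|E_Jv_\alpha\|^2$.
\end{definition}

The pointwise adjoint $v^*=(v_\alpha^*)$ and the pointwise product $vv'=(v_\alpha v'_{\alpha'})_{\alpha,\alpha'}$ of readers are readers. The \emph{score} of a random writer $P$ and an independent random reader $v$ is
\[
Z(P,v)=\E\,\re\sum_\alpha\langle Pv_\alpha,v_\alpha\rangle\in[-1,1].
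\]
If $X$ is a random writer or a random reader and $k\ge2$ is even, we put
\[
X^{[k]}=X_1X_2^*\cdots X_{k-1}X_k^*,
\]
where the $X_i$ are independent copies of $X$.

\begin{lemma}\label{lem:reflect}
Let $Z=Z(P,v)>0$, let $\rho=\E\|v\|^2$, and let $k\ge2$ be even. Then:
\begin{enumerate}
\item $Z(P^{[k]},v)\ge\rho\,(Z/\rho)^k\ge Z^k$;
\item $Z(P,v^{[k]})\ge Z^k$;
\item if $P$ is a non-random $J$-writer, then $Z^2\le d^2\,\E\|E_Jv^{[2]}\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an operator $A$ and a unit vector $\xi$, the spectral theorem and Jensen's inequality give
\begin{equation}\label{eq:jensen}
\langle(A^*A)^{k/2}\xi,\xi\rangle\ge\|A\xi\|^k\ge|\langle A\xi,\xi\rangle|^k.
\end{equation}

(1): Put $A=\E P^*$, so that $\E P^{[k]}=(A^*A)^{k/2}$. Let $A$ act diagonally on a direct sum of copies of $\mathcal H$, one for each value of $v$ and each $\alpha$. Apply~\eqref{eq:jensen} to the unit vector with components $\sqrt{\Pr(v)/\rho}\;v_\alpha$.

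(2): Fix $u,u'$ and consider the operator
\[
A_v(X)=\E\sum_\alpha v_\alpha(u')^*Xv_\alpha(u)
\]
on the Hilbert space $(M_d(\mathbb C),\|\cdot\|_2)$, where the expectation is over $v$ only. Then $Z(P,v)$ is the mean of $\re\langle A_vU,U\rangle$ over $P$ and its triple $(u,u',U)$. We have $A_{v^*}=A_v^*$, and $A_{vv'}=A_{v'}A_v$ for independent $v,v'$. Hence $A_{v^{[k]}}=(A_v^*A_v)^{k/2}$. Apply~\eqref{eq:jensen} with $\xi=U$, take the mean, and use Jensen's inequality once more.

(3): Put $y=v^{[2]}$. The operator $X\mapsto X_1^*XX_2$ on $M_d(\mathbb C)$ has non-normalized trace $d^2\,\overline{\tr X_1}\tr X_2$. Therefore
\[
|\langle A_vU,U\rangle|^2\le\Tr(A_v^*A_v)=d^2\,\E\sum_\alpha\overline{\tr y_\alpha(u')}\,\tr y_\alpha(u).
\]
Given their common coordinates outside $J$, the points $u$ and $u'$ are independent. So the mean of the right-hand side over $(u,u')$ equals
\[
d^2\,\E\sum_\alpha\E_u\bigl|\tr(E_Jy_\alpha)(u)\bigr|^2\le d^2\,\E\|E_Jy\|^2.\qedhere
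\]
\end{proof}

We will build a writer and a reader whose score is not too small, although $E_J$ almost annihilates $v^{[2]}$. Part (3) then forces $d$ to be large.

\subsection{Thin trees in the Cayley graph}

Consider a forest of $N_L$ rooted trees of height $L$. The leaves have height $0$. Every vertex of positive height has $q$ children, divided into $32$ classes of equal size. There are $N_j=q^{L-j}N_L$ vertices of height $j$, and we write $N=N_0$.

\begin{definition}[Thin tree]
A \emph{thin tree} is obtained by choosing one root and then, for every chosen vertex of positive height, one child in each of the $32$ classes. It has $\ell=32^L$ leaves. In a \emph{random thin tree} all these choices are uniform and independent.
\end{definition}

\begin{lemma}\label{lem:forest}
There exist $c,C_0,n_0>0$ such that, for $n\ge n_0$ and $0<\varepsilon\le1/n$, one can choose $L$ and $N_L\ge2$ with the following properties.
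\begin{enumerate}
\item $N\ge c\min\{\beta_H(n),n^2/\varepsilon\}$.
\item The number $s=\Lambda2^LN_L$ satisfies $8s(1/\ell+1/n)\le N_L/4$ and $2\varepsilon s^2\le N_L/4$.
\item At least $63N/64$ leaves $\lambda$, called \emph{active}, carry pairwise disjoint sets $F_\lambda\subseteq H$ of size $Q$. For every thin tree $\tau$, the union $J_\tau$ of the sets carried by its active leaves lies on a closed path through $e_H$ of length at most $C_0n$ in the Cayley graph of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (G1) and (G2), there is $\nu\in\{1,2,3\}$ such that $\beta_H(r)\ge cr^\nu$ for all $r\ge1$, and also $\beta_H(r)\le Cr^\nu$ if $\nu\le2$. Put
\[
\kappa=\max\Bigl\{5,\frac{13}{\nu}\Bigr\},\qquad
L=\Bigl\lfloor\frac{\log_2n}{\kappa}\Bigr\rfloor,\qquad
N_L=\Bigl\lfloor q^{-L}\min\Bigl\{\frac{\beta_H(n)}{128Q^2},\frac{\ell^2}{8\Lambda^2\varepsilon}\Bigr\}\Bigr\rfloor.
\]
We have $q^{-L}\beta_H(n)\ge cn^{\nu/13}$ and $q^{-L}\ell^2/\varepsilon=4^{-L}/\varepsilon\ge n^{3/5}$. So $N_L\ge2$ for large $n$, and $N\ge c\min\{\beta_H(n),\ell^2/\varepsilon\}$. If $\nu=3$, then $\ell\ge n/32$. If $\nu\le2$, then $\ell^2/\varepsilon\ge2^{-10}n^{1+10\nu/13}\ge c\beta_H(n)$. In both cases (1) follows. The first inequality in (2) holds for large $n$, because $2^L(32^{-L}+1/n)\to0$. The second one follows from the definition of $N_L$.

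For (3), put $r_j=\lceil C_12^{13j/\nu}\rceil$, with $C_1$ so large that $\beta_H(r_j)\ge128Q^2(2q)^j$ for all $j\ge1$. Attach independent random elements $g_\omega\in H$ to the vertices $\omega$ of the forest. The element $g_\omega$ is uniform in $B_H(n)$ if $\omega$ is a root, and uniform in $B_H(r_j)$ if the parent of $\omega$ has height $j$. Let $\iota(\omega)$ be the product of these elements along the path from the root to $\omega$. Fix $F\subseteq H$ with $|F|=Q$, independently of $n$, and put $F_\lambda=\iota(\lambda)F$. Call $\lambda$ active if $F_\lambda$ meets no other $F_{\lambda'}$.

For distinct leaves $\lambda,\lambda'$, let $\omega$ be the highest vertex on the path to $\lambda$ that is not on the path to $\lambda'$. Once all other elements are fixed, at most $Q^2$ values of $g_\omega$ make $F_\lambda$ meet $F_{\lambda'}$. So a given leaf is inactive with probability at most
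\[
Q^2\Bigl(\frac{N}{\beta_H(n)}+\sum_{j=1}^L\frac{q^j}{\beta_H(r_j)}\Bigr)\le\frac1{64}.
\]
Fix a choice with at most $N/64$ inactive leaves.

A thin tree has $32^{L-j+1}$ edges between heights $j$ and $j-1$. Travel to the image of its root, traverse the tree, visit $F_\lambda$ at each leaf, and return. This closed path has length at most
\[
2n+2\sum_{j=1}^L32^{L-j+1}r_j+C\ell.
\]
Since $13/\nu\ne5$, the sum is at most $C2^{\kappa L}\le Cn$. Also $\ell\le n$.
\end{proof}

\subsection{The writer and the reader of a thin tree}\label{sec:basic}

By Lemma~\ref{lem:forest}(3), there is an integer $C_*\ge2$, independent of $n$ and $\varepsilon$, with the following property. Every element of $\bigoplus_HG$ that is supported on some $J_\tau$ and takes values in $\{b^z,\ b^zab^{-z}:|z|\le K+1\}$ has length at most $C_*n$ in $G\wr H$.

Fix $n\ge n_0$, $0<\varepsilon\le1/n$ and a forest as in the lemma. Let $\pi\colon\bigoplus_HG\to U(d)$ satisfy, for all $g,t\in\bigoplus_HG$ of length at most $C_*n$,
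\begin{gather}
\|\pi(g)\pi(t)\pi(g)^*-\pi(gtg^{-1})\|_2^2\le\varepsilon,\tag{A}\label{eq:A}\\
\re\tr(\pi(g)^*\pi(t))\le1/n\quad\text{if }g\ne t.\tag{B}\label{eq:B}
\end{gather}
Let $I$ be the union of the sets $F_\lambda$ over all active leaves. For $z\in\Z^I$, let $b^z\in\bigoplus_HG$ have the value $b^{z(x)}$ at $x\in I$ and be trivial elsewhere.

Let $\tau$ be a thin tree and $\mathcal A$ its set of active leaves. We define $P_\tau$ to be the $J_\tau$-writer with
\[
U=\pi(b^{u'-u}).
\]
To define a random reader $v_\tau$, choose points $x_\lambda\in F_\lambda$, $\lambda\in\mathcal A$, uniformly and independently. For $u\in\Omega$ and $w\in\{0,1\}^{\mathcal A}$, let $t(u,w)\in\bigoplus_HG$ have the value
\[
b^{u(x_\lambda)+w_\lambda}\,a\,b^{-u(x_\lambda)-w_\lambda}
\]
at $x_\lambda$ for each $\lambda\in\mathcal A$, and be trivial elsewhere. Since $a$ and $b$ do not commute, the map $w\mapsto t(u,w)$ is injective. For $\alpha\subseteq\mathcal A$ put
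\[
v_\alpha(u)=\E_w\,(-1)^{\sum_{\lambda\in\alpha}w_\lambda}\,\pi(t(u,w)),
\]
with $w$ uniform. By Parseval's identity, the sums of $v_\alpha(u)^*v_\alpha(u)$ and of $v_\alpha(u)v_\alpha(u)^*$ over all $\alpha$ equal $1$. Hence every subfamily is a reader. We keep the large sets only:
\begin{equation}\label{eq:large}
v_\tau=\bigl(v_\alpha:\ |\alpha|\ge|\mathcal A|/2-\ell/4\bigr).
\end{equation}

\begin{lemma}\label{lem:basic}
For all thin trees $\tau,\tau'$ and every choice of the points $x_\lambda$, we have
\[
\|v_\tau\|^2\ge1-4\Bigl(\frac1\ell+\frac1n\Bigr)\qquad\text{and}\qquad Z(P_{\tau'},v_\tau)\ge\|v_\tau\|^2-\frac\varepsilon2.
\]
\end{lemma}

\begin{proof}
Let $w^{\lambda\lambda'}$ be the result of flipping the coordinate $\lambda$ of $w$ and then the coordinate $\lambda'$. By Parseval's identity and~\eqref{eq:B},
\[
\sum_{\alpha\subseteq\mathcal A}(|\mathcal A|-2|\alpha|)^2\|v_\alpha(u)\|_2^2
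=\sum_{\lambda,\lambda'\in\mathcal A}\E_w\re\tr\bigl(\pi(t(u,w))^*\pi(t(u,w^{\lambda\lambda'}))\bigr)
\le\ell+\frac{\ell^2}{n}.
\]
The discarded sets satisfy $|\mathcal A|-2|\alpha|>\ell/2$. This gives the first inequality.

For the second one, observe that $b^{u'-u}\,t(u,w)\,b^{u-u'}=t(u',w)$. With $(u,u',U)$ the triple of $P_{\tau'}$, Parseval's identity and~\eqref{eq:A} give
\begin{align*}
2\|v_\tau\|^2-2Z(P_{\tau'},v_\tau)
&\le\E\sum_{\alpha\subseteq\mathcal A}\|Uv_\alpha(u)U^*-v_\alpha(u')\|_2^2\\
&=\E\,\E_w\|U\pi(t(u,w))U^*-\pi(t(u',w))\|_2^2\le\varepsilon.\qedhere
\end{align*}
\end{proof}

\subsection{Reflections, one scale at a time}

We need long products of these writers and readers whose leaves are almost equidistributed. Lemma~\ref{lem:reflect} bounds the score of a random product from below. If we applied it only once, this bound would be smaller than the probability that the roots are badly distributed. We therefore lengthen the products gradually, and fix their vertices from the roots downwards.

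\begin{definition}[Pattern]
A \emph{$j$-pattern} $\mathbf p$ is a sequence, of even length, of thin trees of which only the vertices of height at least $j$ have been chosen. Its \emph{particles} are the chosen vertices of height $j$, counted with multiplicity. Its \emph{discrepancy} is the total variation distance between the empirical distribution of the particles and the uniform distribution on the $N_j$ vertices of height $j$.
\end{definition}

Completing the terms of $\mathbf p$ independently at random gives thin trees $\tau_1,\dots,\tau_{2r}$. We put
\[
P(\mathbf p)=P_{\tau_1}P_{\tau_2}^*\cdots P_{\tau_{2r-1}}P_{\tau_{2r}}^*,\qquad
v(\mathbf p)=v_{\tau_1}v_{\tau_2}^*\cdots v_{\tau_{2r-1}}v_{\tau_{2r}}^*,
\]
where the points $x_\lambda$ are chosen independently in each factor. Let $\mathbf p^{[k]}$ be the concatenation of $k$ copies of $\mathbf p$, with every second copy reversed. It has the same discrepancy as $\mathbf p$. In distribution,
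\[
P(\mathbf p)^{[k]}=P(\mathbf p^{[k]})\qquad\text{and}\qquad v(\mathbf p)^{[k]}=v(\mathbf p^{[k]}).
\]

Put $M_j=\Lambda2^jN_j$ and $\delta_j=2\sqrt{N_j/M_j}=2^{-8-j/2}$. Note that $\sum_{j\ge0}\delta_j<1/64$.

\begin{proposition}\label{prop:descent}
For $j=L,L-1,\dots,0$ there exist $j$-patterns $\mathbf p_j$ and $\mathbf r_j$, each with $M_j$ particles and discrepancy at most $\delta_j+\dots+\delta_L$, such that
\[
Z\bigl(P(\mathbf p_j),v(\mathbf r_j)\bigr)\ge2e^{-N_j}.
\]
\end{proposition}

\begin{proof}
We use the following selection rule. If a random variable bounded above by $1$ has mean at least $z$, and an event has probability at most $p<z$, then the variable takes a value at least $z-p$ outside that event.

Let $P$ and $v$ be the writer and the reader of two independent random thin trees, and let $\rho=\E\|v\|^2$. Lemmas~\ref{lem:forest}(2) and~\ref{lem:basic} give $\rho\ge1/2$ and $Z(P,v)\ge\rho(1-\varepsilon)$. Apply parts (1) and (2) of Lemma~\ref{lem:reflect}, in this order, with $k=s=M_L$. Using $1-x\ge e^{-2x}$ on $[0,1/2]$ and Lemma~\ref{lem:forest}(2), we get
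\[
Z(P^{[s]},v^{[s]})\ge\rho^s(1-\varepsilon)^{s^2}\ge\exp\Bigl(-8s\Bigl(\frac1\ell+\frac1n\Bigr)-2\varepsilon s^2\Bigr)\ge e^{-N_L/2}.
\]
Reveal the roots of all thin trees involved. This gives two random $L$-patterns with $M_L$ particles each, and the score above is the mean of their scores. By (P2), both have discrepancy at most $\delta_L$ outside an event of probability $2e^{-7N_L}$. Since $N_L\ge2$, we have $e^{-N_L/2}-2e^{-7N_L}\ge2e^{-N_L}$. The selection rule provides $\mathbf p_L$ and $\mathbf r_L$.

Suppose that $\mathbf p_j$ and $\mathbf r_j$ have been found, with $j\ge1$. Since $64^2=q$, Lemma~\ref{lem:reflect} gives
\[
Z\bigl(P(\mathbf p_j^{[64]}),v(\mathbf r_j^{[64]})\bigr)\ge\bigl(2e^{-N_j}\bigr)^q\ge4e^{-N_{j-1}}.
\]
Reveal the vertices of height $j-1$. Each of the two patterns becomes a random $(j-1)$-pattern with $32\cdot64\,M_j=M_{j-1}$ independent particles. Its expected empirical distribution is obtained from the previous empirical distribution by spreading the mass of each vertex evenly over its children. This operation preserves the distance to the uniform distribution. By (P2), both discrepancies increase by at most $\delta_{j-1}$ outside an event of probability $2e^{-7N_{j-1}}$. The selection rule provides $\mathbf p_{j-1}$ and $\mathbf r_{j-1}$.
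\end{proof}

\subsection{The dimension bound}

\begin{theorem}\label{thm:dim}
Let $G$ be non-abelian and $H$ be infinite, both finitely generated. There exist $c,C_*,n_0>0$ such that the following holds. If $n\ge n_0$, $0<\varepsilon\le1/n$, and $\pi\colon\bigoplus_HG\to U(d)$ satisfies \eqref{eq:A} and \eqref{eq:B} on elements of length at most $C_*n$, then
\[
\log d\ge c\min\{\beta_H(n),\,n^2/\varepsilon\}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:forest}(1), it suffices to prove that $d\ge e^N$. Take $\mathbf p_0$ and $\mathbf r_0$ from Proposition~\ref{prop:descent}, and put $M=M_0=\Lambda N$ and $\delta=1/64$. The operator $P(\mathbf p_0)$ is a non-random $J$-writer, where $J$ is the union of the sets $F_\lambda$ over the active leaves occupied by $\mathbf p_0$. Put $y=v(\mathbf r_0^{[2]})$. By Lemma~\ref{lem:reflect}(3),
\begin{equation}\label{eq:final}
4e^{-2N}\le d^2\,\E\|E_Jy\|^2.
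\end{equation}

From now on, particles are the $2M$ particles of $\mathbf r_0^{[2]}$. The only randomness left in $y$ is that each particle $i$ on an active leaf $\lambda$ chooses a point $x_i\in F_\lambda$. Call $i$ \emph{free} if it has a point $x_i$, this point lies in $J$, and no other particle chooses it. We first show that most particles are free.

The inactive leaves form a proportion at most $\delta$ of all leaves, and so do the leaves not occupied by $\mathbf p_0$. Since $\mathbf r_0$ has discrepancy at most $\delta$, a proportion at most $2\delta$ of the particles lie on inactive leaves, and at most $3\delta$ lie on leaves of one of these two kinds. The set of leaves carrying more than $4\Lambda$ particles has empirical measure at least twice its uniform measure. So it carries a proportion at most $2\delta$ of the particles. Call the remaining leaves good.

Expose the choices of the particles on good leaves one after another. Each of them repeats an earlier choice with conditional probability at most $4\Lambda/Q=2^{-96}$. So the probability of at least $2\delta M$ repetitions is at most
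\[
2^{2M}\cdot2^{-96\cdot2\delta M}=2^{-M}.
\]
Suppose that there are fewer repetitions. Then at most $4\delta M$ particles on good leaves share their point with another particle. Hence all but a proportion $7\delta$ of the particles are free.

An index $\alpha$ of the reader $y$ is a set of particles on active leaves. Summing the inequality in~\eqref{eq:large} over the factors of $y$ gives
\[
|\alpha|\ge\Bigl(\frac{1-2\delta}{2}-\frac14\Bigr)2M.
\]
Therefore $\alpha$ contains at least $(\frac14-8\delta)2M=M/4$ free particles. Multiplying out the factors, we have
\[
y_\alpha(u)=\E_w\,(-1)^{\sum_{i\in\alpha}w_i}\;\Pi\bigl((u(x_i)+w_i)_i\bigr),
\]
where $i$ runs over the particles on active leaves, the $w_i\in\{0,1\}$ are uniform and independent, and $\Pi$ is a function with unitary values.

Let $i\in\alpha$ be free. The coordinate $u(x_i)$ occurs only in the $i$-th argument of $\Pi$, and $E_J$ averages over it. The signed average over $u(x_i)$ and $w_i$ acts on this argument by a telescoping sum:
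\[
\phi\longmapsto\frac1{2K}\sum_{z=1}^K\bigl(\phi(z)-\phi(z+1)\bigr)=\frac{\phi(1)-\phi(K+1)}{2K}.
\]
This is integration against a signed measure of total mass $1/K$ in absolute value. Different free particles involve different variables, so $\|E_Jy_\alpha\|\le K^{-M/4}$. There are at most $2^{2M}$ indices. Thus $\|E_Jy\|^2\le2^{2M}K^{-M/2}=2^{-M}$.

On the exceptional event we use $\|E_Jy\|^2\le1$. Altogether $\E\|E_Jy\|^2\le2\cdot2^{-M}$, and~\eqref{eq:final} gives $d^2\ge2^{\Lambda N}e^{-2N}\ge e^{2N}$.
\end{proof}

Put $m_p(n)=\min\{\beta_H(n),n^p\}$. The ball $B_H(3kn)$ contains $k$ disjoint balls of radius $n$, centred along a geodesic. Hence
\begin{equation}\label{eq:absorb}
m_p(3kn)\ge k\,m_p(n)\qquad\text{for all integers }k,n,p\ge1.
\end{equation}
So a constant factor in the exponent does not change the $\simeq$-class of $\exp(m_p)$.

\begin{theorem}\label{thm:lower}
Let $G$ be non-abelian and $H$ be infinite, both finitely generated. Then
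\[
\D^{sof}_{G\wr H}(n)\succcurlyeq\exp\bigl(\min\{\beta_H(n),n^3\}\bigr),\qquad
\D^{hyp}_{G\wr H}(n)\succcurlyeq\exp\bigl(\min\{\beta_H(n),n^4\}\bigr).
\]
\end{theorem}

\begin{proof}
Let $n\ge n_0$ and $n'=3C_*n\ge6n$. Let $\pi$ be a sofic or a hyperlinear $n'$-approximation of $G\wr H$. If $g$ and $t$ have length at most $C_*n$, then both $\pi(g)\pi(t)$ and $\pi(gtg^{-1})\pi(g)$ are within $1/n'$ of $\pi(gt)$.

For permutation matrices, the squared Hilbert--Schmidt distance is twice the Hamming distance, and the trace is the proportion of fixed points. So in the sofic case \eqref{eq:A} holds with $\varepsilon=1/n$, and \eqref{eq:B} holds as well. In the hyperlinear case \eqref{eq:A} holds with $\varepsilon=1/n^2$, and \eqref{eq:B} follows from $1-\frac12(\sqrt2-1/n')^2\le\sqrt2/n'$. Now apply Theorem~\ref{thm:dim} and~\eqref{eq:absorb}.
\end{proof}

\section{Exact profiles and comparison with growth}

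\begin{theorem}\label{thm:exact}
Let $G$ be a finite non-abelian group. Let $H$ be an infinite finitely generated group with $\D^{sof}_H(n)\preccurlyeq e^n$. Then
\[
\D^{sof}_{G\wr H}(n)\simeq\exp\bigl(\min\{\beta_H(n),n^3\}\bigr),\qquad
\D^{hyp}_{G\wr H}(n)\simeq\D^{\overline{hyp}}_{G\wr H}(n)\simeq\exp\bigl(\min\{\beta_H(n),n^4\}\bigr).
\]
\end{theorem}

\begin{proof}
The lower bounds are given by Theorem~\ref{thm:lower}. The regular representation shows that $\D_G^{sof}$ and $\D_G^{\overline{hyp}}$ are at most $|G|$. Let $p\in\{3,4\}$. By Theorem~\ref{thm:upper} and~\eqref{eq:absorb}, it remains to check that
\[
n^{p+1}\,\D_H^{sof}(30n^p)\le\exp(Cm_p(n)).
\]
If $H$ is virtually nilpotent, the left-hand side is polynomially bounded by (G2), while $m_p(n)\ge n$. Otherwise $m_p(n)\ge cn^p$ by (G1), and the hypothesis on $H$ applies.
\end{proof}

\begin{example}[Linear acting groups]
Every finitely generated linear group has at most exponential residual girth~\cite{BC}, hence at most exponential sofic profile. So Theorem~\ref{thm:exact} applies to all infinite finitely generated linear groups $H$. For finite non-abelian $G$ and $k\ge1$ we obtain
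\[
\D^{sof}_{G\wr\Z^k}(n)\simeq\exp\bigl(n^{\min\{k,3\}}\bigr),\qquad
\D^{hyp}_{G\wr\Z^k}(n)\simeq\exp\bigl(n^{\min\{k,4\}}\bigr).
\]
If $H$ is a non-abelian free group or $SL_k(\Z)$ with $k\ge2$, the two profiles are $\exp(n^3)$ and $\exp(n^4)$. For centreless $G$, the LEF growth of the same groups is doubly exponential~\cite{Br}.
\end{example}

\begin{corollary}
Let $G$ and $H$ be finitely generated, with $H$ infinite. The sofic profile of $G\wr H$ is polynomially bounded if and only if $G$ is abelian and the sofic profile of $H$ is polynomially bounded.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:abelian} and~\ref{thm:lower} with the inequality $\D^{sof}_H\le\D^{sof}_{G\wr H}$, which is obtained by restriction.
\end{proof}

\begin{example}[Growth is not a lower bound]
The groups $\Z\wr\Z$ and $(\Z/2\Z)\wr\Z$ are linear and have exponential growth. Since $\D_\Z^{sof}(n)\le2n+1$, Theorem~\ref{thm:abelian} bounds their sofic profiles by $Cn^5$. It is asked in \cite[Section 6]{AC} whether $\beta_\Gamma\preccurlyeq\D^{sof}_\Gamma$ for every sofic group $\Gamma$, and whether a linear group of exponential growth can have a polynomial sofic profile. The answers are no and yes, respectively.
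\end{example}

\begin{remark}
For trivial $H$, Theorem~\ref{thm:abelian} gives $\D^{sof}_{\Z^k}(n)\preccurlyeq n^3$ for every $k$. So the equivalence $\D^{sof}_{\Z^k}(n)\simeq n^k$, stated in Section 3.1 of the arXiv version of~\cite{AC}, fails for $k\ge4$. The reason is that an action with many small orbits can have far fewer points than the finite quotient through which it factors.
\end{remark}

\section{Further remarks and open questions}

Theorems~\ref{thm:upper} and~\ref{thm:lower} make no assumption on the profile of $H$, whereas Theorem~\ref{thm:exact} does. For finite non-abelian $G$ and arbitrary infinite $H$, our results give
\[
\max\bigl\{\D_H^{sof}(n),\,e^{m_3(n)}\bigr\}\preccurlyeq\D^{sof}_{G\wr H}(n)\preccurlyeq\D_H^{sof}(n^3)\,e^{m_3(n)}.
\]
We do not know whether the change of argument on the right is necessary.

\begin{question}
Can $\D_H^{sof}(n^3)$ be replaced by $\D_H^{sof}(n)$ in this upper bound?
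\end{question}

Lemma~\ref{lem:reflect} relies on positivity, and our proof gives no lower bound for the rank distance.

\begin{question}
Let $G$ be a finite non-abelian group. Is the projective linear sofic profile of $G\wr\Z^3$ over $\mathbb C$ equivalent to $\exp(n^3)$?
\end{question}

\end{document}
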